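\documentclass[a4paper,11pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\Ad}{\mathbb A}
\newcommand{\cO}{\mathcal O}
\newcommand{\cX}{\mathcal X}
\newcommand{\fM}{\mathfrak M}
\newcommand{\Mbar}{\overline M}
\newcommand{\OG}{\mathrm{OG}}
\newcommand{\Kt}{\mathrm{K3}}
\newcommand{\bU}{\mathbf U}
\DeclareMathOperator{\NS}{NS}
\DeclareMathOperator{\Mon}{Mon}
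\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\pr}{pr}

\title[Prime uniruled divisors on a given ample ray]{Prime uniruled divisors on a given ample ray of O'Grady's and other symplectic varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that a projective locally trivial deformation of O'Grady's singular sixfold has infinitely many prime uniruled divisors on each rational ray of its ample cone. For irreducible holomorphic symplectic manifolds this statement is a conjecture of Beri--Mongardi--Pacienza. We prove it for both of O'Grady's deformation types in Picard number at least three. We also prove it for every deformation type with \(b_2\ge 7\), in Picard number at least two, unless the manifold is defined over a number field and has even transcendental rank.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

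\section{Introduction}

\subsection{Background}
A simply connected compact K\"ahler manifold is \emph{irreducible holomorphic symplectic} (\emph{ihs}) if its holomorphic \(2\)-forms are the multiples of one symplectic form. In this paper such manifolds have dimension \(2n\ge4\). The known deformation types are \(\Kt^{[n]}\), the generalized Kummer types, and O'Grady's types \(\OG_6\) and \(\OG_{10}\) \cite{OG10,OG6}. The last two are obtained by resolving singular moduli spaces of sheaves. These moduli spaces are primitive symplectic varieties in the sense of \cite{BL}. Following \cite{BG}, we say that the locally trivial deformations of the six-dimensional one are of \emph{\(\OG_6^s\)-type}.

\subsection{Rational curves on symplectic varieties}
Rational curves that rule a divisor deform along the Hodge locus of their class \cite{CMP,LMP}. This produces uniruled divisors in ample linear systems for the \(\Kt^{[n]}\) and Kummer types \cite{CMP,OSY,MP}, and for some polarizations of \(\OG_{10}\)-type \cite{Ber}. Bertini and Grossi \cite[Theorem 1.1]{BG} used it to show that on every polarized variety \((X,h)\) of \(\OG_6^s\)-type some multiple of \(h\) is the class of a uniruled divisor. They left the smooth \(\OG_6\)-type open.

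A deformation argument controls only the total class of the divisor. When the Picard number \(\rho(X)\) is at least two, the divisor can break into components none of which is proportional to \(h\). Beri, Mongardi and Pacienza conjecture that every polarized ihs manifold \((X,h)\) nevertheless has infinitely many divisors that are ruled by integral curves and proportional to \(h\) \cite[Conjecture 1.2]{BMP}. Their results concern the weaker statement in which the ray is not prescribed. They treat most manifolds of \(\Kt^{[n]}\) and Kummer type, and varieties dominated by them.

\subsection{Main results}
We prove the analogue of the conjecture for all the varieties considered in \cite{BG}.

\begin{theorem}\label{thm:sing}
Let \((X,h)\) be a polarized primitive symplectic variety of \(\OG_6^s\)-type. Then \(X\) contains infinitely many prime uniruled divisors whose class is proportional to \(h\).
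\end{theorem}

This follows from a result on manifolds, whose first two cases make no assumption on the deformation type beyond \(b_2\ge7\).

\begin{theorem}\label{thm:smooth}
Let \((X,h)\) be a polarized ihs manifold with \(b_2(X)\ge7\) and \(\rho(X)\ge2\). Assume one of the following:
\begin{enumerate}
\item \(X\) is not defined over \(\overline\QQ\);
\item \(b_2(X)-\rho(X)\) is odd;
\item \(X\) is of \(\OG_6\)-, \(\OG_{10}\)- or \(\Kt^{[3]}\)-type and \(\rho(X)\ge3\).
\end{enumerate}
Then \(X\) contains prime uniruled divisors of arbitrarily large degree whose class is proportional to \(h\).
\end{theorem}

\begin{corollary}\label{cor:finite}
Fix a connected component of a moduli space of polarized ihs manifolds with \(b_2\ge7\). With at most finitely many exceptions, its points \((X,h)\) carry a prime uniruled divisor proportional to \(h\). For the types \(\OG_6\) and \(\OG_{10}\), any exception has Picard number two.
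\end{corollary}

The proof specializes \(X\) to a variety \(X_s\) of larger Picard number, over \(\overline\QQ\) in case (1) and over a finite field otherwise. On \(X_s\) we find two families of rational curves that rule divisors and have classes \(kh+w\) and \(kh-w\), where \(w\) does not come from \(X\). A union of two such curves deforms back to \(X\), and it becomes irreducible there because neither half can deform alone.

Gluing curves on a specialization is the method of Bogomolov--Hassett--Tschinkel \cite{BHT} and Li--Liedtke \cite{LiL} for \(\Kt\) surfaces, developed into the regeneration technique in \cite{CGL,MP}. We add two things. The first is exact control of the two classes, obtained by choosing them very close to the boundary of the positive cone. The second is the treatment of supersingular reductions, on which the union of the two curves could a priori move in a covering family.

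\subsection{Structure of the paper}
Section \ref{sec:prelim} collects facts on O'Grady's examples, on lattices and on reduction modulo \(p\). Section \ref{sec:rulings} studies rulings in any characteristic and proves the gluing criterion, Proposition \ref{prop:glue}. Section \ref{sec:mon} produces classes of rulings from the monodromy group. Section \ref{sec:spec} constructs the two rulings on \(X_s\). In Section \ref{sec:main} we prove the results above and describe the cases that remain open.

\section{Preliminaries}\label{sec:prelim}

\subsection{Symplectic manifolds and O'Grady's examples}
Let \(X\) be an ihs manifold, and let \(q\) be the Beauville--Bogomolov--Fujiki form on \(\Lambda=H^2(X,\ZZ)\). We regard curve classes as elements of \(\Lambda^\vee\subset\Lambda_\QQ\). Polarizing the Fujiki relation \(\alpha^{2n}=c_Xq(\alpha)^n\) gives a constant \(c'_X>0\) with
\begin{equation}\label{eq:fujiki}
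\alpha^{2n-2}\cdot\xi\cdot\eta=c'_X\,q(\alpha)^{n-1}q(\xi,\eta)\qquad\text{whenever }q(\alpha,\xi)=0 .
\end{equation}
Every \(\alpha\in\Lambda_\CC\) with \(q(\alpha)\ne0\) satisfies the hard Lefschetz theorem \cite{LoL}. The monodromy group \(\Mon\) has finite index in \(O(\Lambda)\) \cite{BL}.

Once a class \(h\) of positive square is fixed, we write
\[
\gamma=\lambda(\gamma)h+\gamma^\perp\quad\text{with } q(\gamma^\perp,h)=0,\qquad\qquad \bar\gamma=\lambda(\gamma)h-\gamma^\perp .
\]
We call \(\bar\gamma\) the \emph{mirror} of \(\gamma\).

\begin{example}\label{ex:OG}
O'Grady's manifolds are the blow-ups of singular moduli spaces \(X_0\) along their singular loci \(\Sigma\). For \(\OG_6\), \(\Sigma\) is the quotient of an abelian fourfold by \(\pm1\). For \(\OG_{10}\), it is the symmetric square of a manifold of \(\Kt^{[2]}\)-type. The exceptional divisor \(E\) is a \(\PP^1\)-bundle over the smooth locus of \(\Sigma\), which is symplectic.

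The fibres of this bundle have square \(-\varepsilon\), with \(\varepsilon\) as in the table. For \(\Kt^{[3]}\)-type we use instead the curves obtained by moving one of three points along a \((-2)\)-curve.
\[
\begin{array}{c|c|c}
\text{type}&\Lambda&\varepsilon\\ \hline
\OG_6&\bU^3\oplus[-2]^2&1/2\\
\OG_{10}&\bU^3\oplus E_8(-1)^2\oplus A_2(-1)&2/3\\
\Kt^{[3]}&\bU^3\oplus E_8(-1)^2\oplus[-4]&2
\end{array}
\]
A vector of \(\Lambda^\vee\) of square \(-\varepsilon\) will be called \emph{exceptional}. The values of the discriminant forms show that exceptional vectors are primitive. In all three cases \(\Mon=O^+(\Lambda)\) \cite{MR,Ono,Mar11}. So by Eichler's criterion \cite[Proposition 3.3]{GHS} the exceptional vectors form one monodromy orbit up to sign.
\end{example}

\begin{lemma}\label{lem:omega}
Let \(\Lambda\) be one of these three lattices, and let \(h\in\Lambda\) have positive square. There is an exceptional vector whose mirror lies in \(\Lambda^\vee\).
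\end{lemma}

\begin{proof}
We may take \(h\) primitive. By Eichler's criterion \(h^\perp\) contains a copy of \(\bU\). It suffices to find \(x\in\Lambda^\vee\) with \(q(x)\equiv-\varepsilon \bmod 2\) and \(x+\bar x\in\Lambda^\vee\), because we can then adjust the \(\bU\)-component of \(x\).

For \(\Kt^{[3]}\) take \(x=0\). If \(h\) has divisibility \(1\), every coset of \(\Lambda\) in \(\Lambda^\vee\) contains a vector orthogonal to \(h\). If \(h\) has divisibility \(m>1\) and \(q(h/m)\equiv-\varepsilon\), take \(x=h/m\). One case remains, for \(\OG_6\). There, up to isometry, \(h=2(a,b)+e_1+e_2\), where \((a,b)\in\bU\) and \(e_1,e_2\) generate \([-2]^2\). Then \(x=(a,0)+e_1/2\) has square \(-1/2\), and \(x+\bar x=h/2\).
\end{proof}

\begin{proposition}\label{prop:nosub}
A manifold of one of these three types contains no subvariety \(Z\) of codimension two for which the polynomial \(F_Z(\alpha)=\alpha^{2n-2}\cdot Z\) is a multiple of \(q(\alpha)^{n-1}\).
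\end{proposition}

\begin{proof}
Suppose \(F_Z=aq^{n-1}\), so that \(a>0\). The K\"ahler forms of a hyperk\"ahler metric then all have the same integral over \(Z\). By Wirtinger's inequality \(Z\) is complex analytic along the whole twistor line \cite{Ver95}. Any two deformation equivalent manifolds are joined by a chain of twistor lines, so every manifold of the given type contains such a subvariety. A very general manifold of \(\Kt^{[m]}\)-type has no proper subvariety of positive dimension \cite{Ver98}. This settles \(\Kt^{[3]}\).

For O'Grady's types, take the resolution of a very general small locally trivial deformation of \(X_0\), and keep the names \(X_0,\Sigma,E\). The double cover \(\Sigma'\) of \(\Sigma\) deforms with it. The very general Hodge structure \(H^2(X_0,\QQ)\) is irreducible, so it embeds in \(H^2(\Sigma',\QQ)\).

We claim that proper subvarieties of \(\Sigma\) have dimension at most \(2n-6\). For \(\OG_{10}\) we have \(b_2(X_0)=23\), so \(\Sigma'\) is the square of a very general manifold of \(\Kt^{[2]}\)-type. By \cite{Ver98} its subvarieties have dimension \(0\), \(4\) or \(8\). For \(\OG_6\), \(\Sigma'\) is a four-dimensional torus. It is not algebraic, since \(H^2(X_0,\QQ)\) is not polarizable. It is simple, since its Hodge group surjects onto a form of \(SO_7\), whose Lie algebra has no nontrivial representation of dimension less than \(7\). Such a torus has no proper subvariety of positive dimension \cite[\S10]{Uen}.

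Now take \(\alpha\in H^2(X_0,\QQ)\) with \(q(\alpha)\neq0\). Expanding \(F_Z(\alpha+tE)\) gives
\begin{equation}\label{eq:ratio}
\frac{E^2\alpha^{2n-4}\cdot Z}{\alpha^{2n-2}\cdot Z}=\frac{q(E)}{(2n-3)\,q(\alpha)}\ne0 .
\end{equation}
If \(Z\not\subset E\), the claim shows that \(\alpha^{2n-4}\) vanishes on \(E\cap Z\), contradicting \eqref{eq:ratio}.

Suppose \(Z\subset E\). Over the smooth locus of \(\Sigma\), the class \(E|_E\) is the relative canonical class of a \(\PP^1\)-bundle, so its square is a pullback. The class \(\alpha^{2n-4}|_\Sigma\) comes from a class with compact support in that locus. Hence \(E^2\alpha^{2n-4}|_E\) is a pullback from \(\Sigma\). The left side of \eqref{eq:ratio} is therefore unchanged if we replace \(Z\) by the class \(E^2\). By the Fujiki relation, \(E^4\alpha^{2n-4}/E^2\alpha^{2n-2}\) is three times the right side of \eqref{eq:ratio}. This is a contradiction.
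\end{proof}

\subsection{Lattice theory}
For \(e\in\Lambda\) isotropic and \(u\perp e\), the Eichler transvection is
\[
t_{e,u}(x)=x+q(x,e)u-q(x,u)e-\tfrac12q(u)q(x,e)e .
\]
It is additive in \(u\). So there is an integer \(N_0\) such that \(t_{e,u}\in\Mon\) whenever \(u\in N_0\Lambda\).

\begin{lemma}\label{lem:iso}
Let \(M\) be an indefinite lattice of rank at least \(5\). There is an integer \(c>0\) with the following property. If \(w\in M\) is primitive, \(q(w)\neq0\) and \(w^\perp\) is indefinite, then \(q(e,w)=c\) for some isotropic \(e\in M\).
\end{lemma}

\begin{proof}
By Meyer's theorem, finitely many isotropic vectors span a sublattice of finite index. The greatest common divisor of their pairings with a primitive \(w\) divides a constant \(c\). After scaling one of them we get a solution over each \(\ZZ_\ell\), and over \(\RR\). Writing \(e=cw/q(w)+y\), we must represent the nonzero number \(-c^2/q(w)\) by a coset of a lattice in \(w^\perp\). This space is indefinite of dimension at least \(4\), so local solvability suffices \cite[104:3]{OM}.
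\end{proof}

We also need a form of Duke's theorem.

\begin{proposition}\label{prop:duke}
Let \(M\) be a lattice of signature \((1,2)\), and let \(\Omega\subset M_\RR\) be a nonempty open cone of positive vectors. Fix \(x_0\in M^\vee\), an integer \(c\), and a prime \(\ell_0\nmid2\det M\). Let \(m\in\QQ\) be large enough, with \(\ell_0\)-adic valuation \(1\). Assume that for every prime \(\ell\mid2\det M\), the number \(m\) is the square of a vector of \(x_0+M\otimes\ZZ_\ell\) that is not in \(\ell^cM\otimes\ZZ_\ell\). Then \(m\) is the square of a vector of \((x_0+M)\cap\Omega\).
\end{proposition}

\begin{proof}
Let \(G=SO(M_\QQ)\). By the theorems of Hasse--Minkowski and Witt, there are \(x\in M_\QQ\) of square \(m\) and \(g\in G(\Ad)\) as follows. The vector \(g^{-1}x\) is the given one at each \(\ell\mid 2\det M\), is primitive integral at the other primes, and lies on a fixed ray of \(\Omega\) at the real place.

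Let \(H\) be the torus fixing \(x\). The discriminant of the toral set \(H(\QQ)\backslash H(\Ad)g\) tends to infinity with \(m\). By \cite[Theorem 4.6]{ELMV}, every limit of the associated measures is a probability measure invariant under the image \(G(\Ad)^+\) of the spin group.

Let \(K\subset G(\Ad_f)\) be the stabilizer of \(x_0+M\otimes\widehat\ZZ\). The subgroup \(G(\QQ)G(\Ad)^+K\) is cut out by finitely many quadratic characters of the spinor norm, all unramified at \(\ell_0\). The splitting field of \(H\) is ramified at \(\ell_0\), so the toral measure gives equal mass to all cosets of this subgroup. Every limit measure therefore charges each nonempty open \(K\)-invariant set.

Thus, given a neighbourhood \(U\) of \(1\) in \(G(\RR)\), for large \(m\) the set \(H(\Ad)g\) meets \(\gamma(U\times K)\) for some \(\gamma\in G(\QQ)\). If \(U\) is small, \(\gamma^{-1}x\) is the required vector.
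\end{proof}

\subsection{A family in mixed characteristic}\label{ss:family}
Let \((X,h)\) be a polarized ihs manifold. Only the ray of \(h\) matters, so we take \(h\) very ample. Let \(\cX\to S\) be the universal family over a smooth, geometrically connected open subset of the Hilbert scheme that parametrizes ihs manifolds and contains \(X\). It is defined over a number field \(F\subset\CC\). Its period map is dominant, so its monodromy has no nonzero finite orbit on \(h^\perp\otimes\CC\).

Fix a prime \(\ell\), and spread the family out over \(\cO_F[1/N]\) for a sufficiently divisible \(N\). Then \(S\) is smooth over \(\cO_F[1/N]\). Every geometric fibre \(Y\) of \(\cX\) is smooth and symplectic, with \(h^1(\cO_Y)=0\) and \(h^2(\cO_Y)=1\). Its \(\ell\)-adic cohomology ring is that of \(X\), so \(q\), formula \eqref{eq:fujiki} and hard Lefschetz are available on \(H^2(Y):=H^2(Y,\QQ_\ell(1))\). We use \(q\) to view curve classes in \(H^2(Y)\).

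By \cite[Theorem 8.18.2]{Katz}, we may assume that the geometric \(\ell\)-adic monodromy on every closed fibre \(S_{\mathfrak p}\) is the same as in characteristic zero. Hence:
\begin{equation}\label{eq:generic}
\text{\emph{over the generic point of \(S_{\mathfrak p}\), all divisor and curve classes are proportional to \(h\).}}
\end{equation}

Let \(N(Y)\) be the lattice of classes in \(\frac1{\det\Lambda}\NS(Y)\) that lie in \(\Lambda^\vee\otimes\ZZ_{\ell'}\) for all primes \(\ell'\mid\det\Lambda\). In characteristic zero it is the lattice of Hodge classes in \(\Lambda^\vee\).

Let \(Y\) be a fibre over \(\overline{\mathbb F}_p\). A \emph{lift} of \(Y\) is the geometric generic fibre \(X'\) over a discrete valuation ring of characteristic zero that maps to \(S\) with special fibre \(Y\). We view \(X'\) as a complex manifold. A fibre of characteristic zero counts as its own lift.

\begin{lemma}\label{lem:liftL}
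Every class of \(N(Y)\) that is not proportional to \(h\) belongs to \(N(X')\) for some lift \(X'\).
\end{lemma}

\begin{proof}
This is Deligne's argument for \(\Kt\) surfaces. In the completed local ring of \(S\), which is regular, the locus over which a line bundle extends is defined by one equation. If this locus had no point of characteristic zero, the equation would be a power of \(p\) times a unit. That contradicts \eqref{eq:generic}.
\end{proof}

\section{Rulings in a polarized family}\label{sec:rulings}

Let \(Y\) be a geometric fibre of \(\cX\), and let \(\Mbar(Y)\) be the space of genus zero stable maps to \(Y\). A \emph{family} is a family \(\pi\colon U\to V\), \(\ev\colon U\to Y\) of such maps over an integral projective base that is generically finite over its image in \(\Mbar(Y)\). If \(\alpha\in H^2(Y)\) vanishes on all components of all fibres, the Leray spectral sequence gives \(\ev^*\alpha=\pi^*\alpha_V\) for a class \(\alpha_V\) on \(V\).

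\begin{definition}
A \emph{ruling} is an irreducible component of \(\Mbar(Y)\) whose general member maps \(\PP^1\) birationally onto its image, and whose curves sweep out a prime divisor. A class \(\gamma\) is \emph{divisorial} on \(Y\) if the stable maps of class \(\gamma\) sweep out a locus of dimension at least \(2n-1\). It is \emph{unsplit} if each of them maps \(\PP^1\) birationally onto its image.
\end{definition}

Being divisorial is preserved under specialization.

\subsection{Dimension estimates}
In characteristic zero the estimates below are well known, and are proved with the symplectic form by Mumford's method; see \cite{AV15,CMP,OSY}. The next lemma replaces that method and is insensitive to inseparability.

\begin{lemma}\label{lem:corr}
Let \(Z\subset Y\) be a subvariety, and let \(e_1,e_2\colon W\to Z\) be surjections from an integral projective variety. If \(e_1^*\alpha=e_2^*\alpha\) for some \(\alpha\) with \(q(\alpha)\ne0\), then the image of \(W\) in \(Z\times Z\) has dimension at most \(2n\).
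\end{lemma}

\begin{proof}
Let \(j\) be the codimension of \(Z\). Suppose that the image has dimension \(\dim Z+\varphi\) with \(\varphi>j\); in particular \(j<n\). Let \(Z'\subset Z\) be a general linear section of codimension \(\varphi\). It meets \(e_1(e_2^{-1}(z))\) for general \(z\), so \(e_2\) maps \(e_1^{-1}(Z')\) onto \(Z\). Since \(\dim Z'<2n-2j\), the class \(e_2^*\alpha^{2n-2j}=e_1^*\alpha^{2n-2j}\) vanishes on \(e_1^{-1}(Z')\). Pushing forward from a subvariety that is generically finite over \(Z\), we get \(\alpha^{2n-2j}\cdot[Z]=0\). Hard Lefschetz gives \([Z]=0\), which is absurd.
\end{proof}

A class \(\tau\in H^2(Y)\) is \emph{transcendental} if \(q(\tau)\ne0\) and \(\tau\) is orthogonal to all divisor and curve classes. Such classes exist in characteristic zero.

\begin{lemma}\label{lem:transc}
Assume that \(Y\) has a transcendental class \(\tau\).
\begin{enumerate}
\item \(Y\) is not uniruled, and every ruling has dimension \(2n-2\).
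\item The divisor of a ruling is a positive multiple of the class of its curves.
\item Suppose a family of dimension \(2n-2\) sweeps out a locus of dimension \(2n-1\). Then each nonconstant component of its general member covers a curve of a ruling. In particular, every divisorial class is a sum of classes of rulings.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), apply Lemma \ref{lem:corr} to the main component of \(U\times_VU\). Its image has dimension at least \(2n+1\) if the curves cover \(Y\). The same holds if infinitely many of them pass through a general point of a divisor.

Now let \(\dim V=2n-2\). After a base change, the components of the general member form families \(U_i\to V\), with curve classes \(R_i\). Put \(D_i=\ev_*[U_i]\). For every divisor class \(\xi\), formula \eqref{eq:fujiki} gives
\[
c'_X\,q(\tau)^{n-1}q(\xi,D_i)=\tau^{2n-2}\cdot\xi\cdot D_i=q(\xi,R_i)\,\tau_V^{2n-2}.
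\]
If one \(D_i\) is nonzero, then \(\tau_V^{2n-2}\ne0\). So each \(D_i\) is a nonzero multiple of \(R_i\), which proves (2) and (3). For the last assertion, cut a family down to dimension \(2n-2\) by general hyperplanes.
\end{proof}

Consider a ruling in characteristic zero, with class \(R\) and divisor \(D\). If \(q(R)<0\), then \(D\) is prime exceptional and \(D\cdot R\in\{-1,-2\}\) \cite[\S3]{Mar13}. Since \(q(R)=(D\cdot R)^2/q(D)\), in all cases
\begin{equation}\label{eq:four}
q(R)\ge-4 .
\end{equation}

\begin{lemma}\label{lem:unsplit}
Let \(\gamma\) be unsplit on \(Y\). Every family of class \(\gamma\) has dimension at most \(2n-2\). Suppose that \(V\) is a ruling of class \(\gamma\), with divisor \(D\). Then:
\begin{enumerate}
\item \(\ev\colon U\to D\) is generically bijective;
\item \(D\) is a positive multiple of \(\gamma\);
\item there is \(c\ne0\) with \(\alpha_V^{2n-2}=c\,q(\alpha)^{n-1}\) for all \(\alpha\perp\gamma\).
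\end{enumerate}
\end{lemma}

\begin{proof}
Every \(\alpha\perp\gamma\) descends to \(V\), and we can choose it with \(q(\alpha)\ne0\). By bend and break, \(U\times_VU\to Y\times Y\) is generically finite. Lemma \ref{lem:corr} gives \(\dim V+2\le2n\).

If two curves of \(V\) passed through a general point of \(D\), chains of two curves would join a general point to all points of a surface. This contradicts Lemma \ref{lem:corr}, applied to a component of \(U\times_VU\times_YU\times_VU\). So (1) holds.

As \(\dim V=2n-2\), we have \(\alpha^{2n-1}\cdot D=0\) for \(\alpha\perp\gamma\). By the Fujiki relation \(q(\alpha,D)=0\) for these \(\alpha\), which is (2). Finally (3) follows from \eqref{eq:fujiki} with \(\xi=D\) and \(\eta=h\).
\end{proof}

\begin{lemma}\label{lem:liftC}
Let \(Y\) be a fibre over \(\overline{\mathbb F}_p\), and let \(f\colon\PP^1\to Y\) be birational onto its image. Assume that the class of \(f\) is not proportional to \(h\), and that \(\dim_f\Mbar(Y)\le2n-2\). Then \(f\) is the specialization of a map \(f'\) to a lift \(X'\), and \(\dim_{f'}\Mbar(X')=2n-2\).

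In particular, a ruling of dimension \(2n-2\) whose class is not proportional to \(h\) is contained in the limit of a ruling on a lift.
\end{lemma}

\begin{proof}
A component of \(\Mbar(\cX/S)\) through \(f\) has dimension at least \(\dim S+2n-3\) \cite[II.1.7]{Kol}. So its image in \(S\) has codimension at most one. By \eqref{eq:generic} it cannot lie in characteristic \(p\). This gives \(f'\). The dimension at \(f'\) is at most \(2n-2\) by semicontinuity, and at least \(2n-2\) by \cite[Proposition 3.1]{CMP}. For the last statement, take \(f\) general in the ruling.
\end{proof}

\subsection{Gluing two rulings}
Let \(V_\pm\) be rulings of dimension \(2n-2\) on \(Y\), with classes \(R_\pm\) and distinct divisors \(D_\pm\).

\begin{definition}
A \emph{junction} is a subvariety \(B\subset U_+\times_YU_-\) of dimension \(2n-2\) that dominates \(V_+\) and \(V_-\), and whose image \(Z\subset Y\) has dimension \(2n-2\). A general point of \(B\) defines a stable map \(C_+\cup C_-\to Y\) with one node. The junction is \emph{rigid} if this map is not a limit of maps \(\PP^1\to Y\).
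\end{definition}

Here \(Z\) is a component of \(D_+\cap D_-\). Both evaluation maps are finite over its generic point, because \(U_\pm\) is irreducible of dimension \(2n-1\). So a rigid junction gives a component of \(\Mbar(Y)\) of dimension \(2n-2\).

\begin{lemma}\label{lem:junction}
Assume that \(Y\) has a transcendental class \(\tau\). If \(R_+\) and \(R_-\) are not proportional and \(q(R_+,R_-)\ne0\), then there is a rigid junction.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:transc}(2) and \eqref{eq:fujiki}, some component \(Z\) of \(D_+\cap D_-\) has \(\tau^{2n-2}\cdot Z\ne0\). Since \(\tau\) descends to \(V_\pm\), any divisor \(Z_\pm\subset U_\pm\) dominating \(Z\) also dominates \(V_\pm\). A component of \(Z_+\times_ZZ_-\) dominating \(Z\) is then a junction.

A family of irreducible curves containing this junction would sweep out an irreducible set containing \(D_+\cup D_-\). That set is \(Y\), contradicting Lemma \ref{lem:transc}(1).
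\end{proof}

\begin{proposition}\label{prop:glue}
Let \(X\) be a fibre of characteristic zero that specializes to \(Y\). Assume that:
\begin{enumerate}
\item \(V_+\) and \(V_-\) are contained in limits of rulings on the same lift \(X'\) of \(Y\);
\item they have a rigid junction \(B\);
\item \(R_++R_-\in\QQ h\) and \(R_+\notin\NS(X)_\QQ\).
\end{enumerate}
Then \(X\), and every fibre that specializes to \(X\), has a ruling whose divisor is proportional to \(h\) and has degree at least \(\deg D_+\).
\end{proposition}

\begin{proof}
Let \(f\) be a general point of \(B\). Over the valuation ring defining \(X'\), take the closures \(\mathcal U_\pm\) of the universal curves of the two rulings on \(X'\). The fibre product \(\mathcal U_+\times_\cX\mathcal U_-\) has dimension at least \(2n-1\) at \(f\), while its special fibre has dimension \(2n-2\) there. So \(f\) is the specialization of a stable map \(f'\) to \(X'\), and \(\dim_{f'}\Mbar(X')=2n-2\).

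The class of \(f'\) is proportional to \(h\). By \cite[Proposition 3.1]{CMP} (see also \cite[\S6]{Ber}), \(f'\) lies on a component \(\mathcal M\) of \(\Mbar(\cX/S)\) that dominates \(S\) with relative dimension \(2n-2\). By rigidity, \(\mathcal M\to S\) is equidimensional at \(f\). As \(S\) is normal, it is universally open near \(f\) \cite[14.4.4]{EGA}. Hence \(X\) carries a family of dimension \(2n-2\) whose limit contains \(B\).

If the general member of this family had a node, the two sides of the node would have classes \(R_\pm\). This is excluded by (3). The family is therefore a ruling, and the limit of its divisor contains \(D_+\). The divisor is proportional to \(h\) by Lemma \ref{lem:transc}(2). Universal openness carries this ruling to every fibre that specializes to \(X\).
\end{proof}

\section{Monodromy orbits}\label{sec:mon}

In this section we work over \(\CC\) and assume \(b_2\ge7\).

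\subsection{Stably divisorial classes}
Let \(\fM\) be a connected component of the moduli space of marked ihs manifolds. For \(0\neq\gamma\in\Lambda^\vee\), let \(\fM_\gamma\subset\fM\) be the locus where \(\gamma\) has type \((1,1)\) and pairs positively with some K\"ahler class. It is smooth, and it is connected by the global Torelli theorem \cite{Mar11,Mar13}. We say that \(\gamma\) is \emph{stably divisorial} if it is divisorial at every point of \(\fM_\gamma\).

\begin{lemma}\label{lem:stable}
On a projective member of \(\fM\), the class of a ruling is stably divisorial, and so is the class of a rigid junction. The set of stably divisorial classes is invariant under \(\Mon\) and under \(-1\).
\end{lemma}

\begin{proof}
The locus in \(\fM_\gamma\) where \(\gamma\) is divisorial is closed analytic, because spaces of stable maps in K\"ahler families are proper. In the two stated cases it contains an open set, by \cite[Corollary 3.5]{CMP} and \cite[Theorem 1.1]{LMP}. So it is all of \(\fM_\gamma\).

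Invariance under \(\Mon\) is clear. For \(-1\), pass to the conjugate complex structure. It lies on a twistor line through the original one, and it changes the sign of curve classes and of K\"ahler classes.
\end{proof}

In particular, the exceptional vectors of Example \ref{ex:OG} are stably divisorial.

\begin{lemma}\label{lem:mirror}
Given \(h\) and \(c_1\), there is an integer \(N_1\) with the following property. Let \(R\) be stably divisorial, with \(\lambda(R)\in N_1\ZZ\) and \(q(R^\perp)<0\). Assume that \(R^\perp\) is at most \(c_1\) times a primitive vector of \(\Lambda^\vee\). Then \(\bar R\) is stably divisorial.
\end{lemma}

\begin{proof}
Apply Lemma \ref{lem:iso} to \(h^\perp\subset\Lambda\). It gives an isotropic \(e\perp h\) for which \(c=q(e,R)\) is a positive integer, bounded in terms of \(h\) and \(c_1\). If \(N_1\) is divisible enough, then \(u=-2\lambda(R)h/c\) lies in \(N_0\Lambda\). A direct computation gives \(t_{e,u}(R)=-\bar R\).
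\end{proof}

\subsection{Isotropic and positive classes}
We use the SYZ theorem: a nonzero nef isotropic line bundle on an ihs manifold has a power that defines a Lagrangian fibration \cite[Theorem 1.2]{EM}, \cite{OAI}. For the types of Example \ref{ex:OG} it was known earlier \cite{Mat17,MR,MO}.

\begin{lemma}\label{lem:syz}
Every primitive isotropic \(f\in\Lambda^\vee\) has a stably divisorial multiple \(af\), where \(a>0\) is bounded independently of \(f\).
\end{lemma}

\begin{proof}
There are finitely many monodromy orbits of such \(f\), so it suffices to treat one. At a very general point of \(\fM_f\) the class \(f\) is nef, and so defines a Lagrangian fibration. By \cite{Mat16} the fibration deforms to one, \(X\to P\), with \(X\) projective of Picard number two. Curves in its fibres have class proportional to \(f\). By Lemma \ref{lem:stable}, it suffices to show that the fibres over some divisor of \(P\) are uniruled.

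Suppose not. By \cite[Theorems 1.3 and 1.4]{HO}, the reduced fibre over a general point of any divisor is then smooth. Remove a subset of codimension two from \(P\), and let \(X^\circ\) be the preimage of the rest. Then \(X^\circ\) is smooth and projective, with connected fibres, over the orbifold base defined by the multiplicities. The fibration is equidimensional, so \(X^\circ\) is simply connected, and hence so is the orbifold. The first cohomology of the fibres is thus a constant local system. Deligne's degeneration theorem gives \(H^1(X^\circ,\QQ)\ne0\), a contradiction.
\end{proof}

The next proof uses the regeneration idea of \cite{MP}. What matters for us is that the multiple is bounded.

\begin{proposition}\label{prop:positive}
There is a constant \(A\) such that every primitive \(\beta\in\Lambda^\vee\) of positive square has a stably divisorial multiple \(a\beta\) with \(1\le a\le A\).
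\end{proposition}

\begin{proof}
Here ``bounded'' means independently of \(\beta\). By Lemma \ref{lem:iso}, \(\beta\) lies in a rational hyperbolic plane whose intersection with \(\Lambda\) has bounded determinant. The orthogonal complement of this plane is indefinite of rank at least \(5\), and lies in finitely many isometry classes. By Lemma \ref{lem:syz}, we can therefore find isotropic vectors \(e\in\Lambda\) and \(f\in\Lambda^\vee\), both orthogonal to \(\beta\), with two properties. First, \(f\) is the smallest stably divisorial class on its ray. Second, \(c=q(e,f)\) is a bounded positive integer.

Let \(j\) be a positive multiple of \(N_0\det\Lambda\). Put \(u=j\beta\) and \(w=f-\frac12c\,q(u)e\). The isotropic classes
\[
f_+=t_{e,u}(f)=cu+w,\qquad f_-=-t_{e,-u}(f)=cu-w
\]
are again the smallest stably divisorial classes on their rays.

If \(x\beta+yw\in\Lambda^\vee\), pairing with \(e\) gives \(cy\in\ZZ\), and then \(cx\in\ZZ\). The square of this vector is \(q(\beta)(x^2-c^2j^2y^2)\). If it is negative, it is at most \(-jq(\beta)/c\). A bounded choice of \(j\) makes this less than \(-4\).

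Take \(X\in\fM_\beta\) with \(\NS(X)_\QQ\) spanned by \(\beta\) and \(w\). By \eqref{eq:four}, every ruling on \(X\) has nonnegative square. So when \(f_\pm\) is written as a sum of classes of rulings, all summands are proportional to it. By minimality, \(f_\pm\) is itself the class of a ruling. Lemmas \ref{lem:junction} and \ref{lem:stable} show that \(f_++f_-=2cj\beta\) is stably divisorial.
\end{proof}

\section{Uniruled divisors from specializations}\label{sec:spec}

\subsection{Old and new classes}\label{ss:new}
Let \(\Theta\) be either a smooth curve over \(\overline\QQ\) or an open subset of the spectrum of a number ring. Let \(\Theta\to S\) be a morphism whose geometric generic fibre \(X\) has \(b_2\ge7\) and \(\rho(X)\ge2\). We assume that all divisor classes of \(X\) are defined over \(\Theta\). We also assume given an infinite set \(\mathcal P\) of closed points \(s\) with \(\rho(X_s)>\rho(X)\). Asymptotic notation refers to \(s\in\mathcal P\), and we freely replace \(\mathcal P\) by an infinite subset.

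A class on \(X_s\) is \emph{old} if it lies in \(\NS(X)_\QQ\), and \emph{new} otherwise. Put \(d=q(h)\) and \(\langle\,,\rangle=q/d\). On \(h^\perp\) put \(|x|^2=-\langle x,x\rangle\). Note that \(\lambda(N(X_s))\subset\frac1d\ZZ\). Let \(\pr\) be the orthogonal projection away from the old classes. Let \(L_s=\pr N(X_s)\), and let \(\mu\) be the smallest length of a nonzero vector of \(L_s\).

\begin{lemma}\label{lem:old}
Fix a bound on the degree. For almost all \(s\), every subvariety of \(X_s\) within this bound is a specialization of a subvariety of \(X\). Moreover \(\mu\to\infty\).
\end{lemma}

\begin{proof}
The first statement is generic flatness for finitely many Hilbert schemes over \(\Theta\). If \(\mu\) were bounded, \(N(X_s)\) would contain a new class of positive square and bounded positive degree. Lemma \ref{lem:liftL} and Proposition \ref{prop:positive} would then give a curve of bounded degree with a new class.
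\end{proof}

Call a class \(R\) \emph{admissible} if \(\lambda(R)\ge1/d\) and one of the following holds:
\begin{itemize}
\item \(R\) is old and \(|R^\perp|\le C_0\lambda(R)\);
\item \(R\) is new, \(R\in N(X_s)\) and \(q(R)\ge-C_0\).
\end{itemize}

\begin{lemma}\label{lem:adm}
There is a constant \(C_0\ge4\) such that, for almost all \(s\), the class of every rational curve on \(X_s\) is a sum of admissible classes. If \(X_s\) has a transcendental class, then the class of every ruling is admissible.
\end{lemma}

\begin{proof}
Choose finitely many ample classes on \(X\) that span a neighbourhood of \(h\). They remain ample on almost all \(X_s\). This takes care of curves whose class is old. For rulings with a new class, use Lemmas \ref{lem:transc} and \ref{lem:liftC} and inequality \eqref{eq:four}.

In general, the class of a rational curve is a sum of unsplit classes of rational curves. A new unsplit curve lifts to characteristic zero with a deformation space of dimension \(2n-2\), by Lemmas \ref{lem:unsplit} and \ref{lem:liftC}. It then deforms along its Hodge locus \cite[Proposition 3.1]{CMP}. If its square is negative, its class is therefore a multiple of a primitive MBM class \cite{AV15}. These classes have bounded square \cite{AV17}.
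\end{proof}

We say that vectors of the lattices \(L_s\) have \emph{bounded coordinates} if they do in Minkowski reduced bases. Such bases are uniformly close to orthogonal. So if \(\delta\ne0\) has bounded coordinates, every point of \(L_s\) off the line \(\RR\delta\) is at distance at least a fixed multiple of \(\mu\) from it.

The following lemma says that a class near the boundary of the positive cone can only split into pieces that are almost proportional to it.

\begin{lemma}\label{lem:split}
Fix \(c_1\ge1\). For each \(s\), let \(\gamma=bh+v+c_1\delta\in N(X_s)\). Here \(v\perp h\) is old, and \(\delta\in L_s\) is primitive with bounded coordinates. Assume
\[
b>0,\qquad |v|\le b/(2C_0),\qquad Q:=1+|q(\gamma)|=O(\mu^{1/2}).
\]
Then, for almost all \(s\), every summand in a decomposition of \(\gamma\) into admissible classes has the form
\[
R=\tfrac j{c_1}\gamma+y,\qquad j\in\{1,\dots,c_1\},
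\]
where \(y\) is old and
\[
|\lambda(y)|+|y^\perp|\le CQ^{1/2},\qquad |\langle\gamma,y\rangle|\le CQ .
\]
The constant \(C\) depends only on \(d\), \(C_0\) and \(c_1\).
\end{lemma}

\begin{proof}
We have \(|c_1\delta|/2\le b\le2|c_1\delta|\) for almost all \(s\). Write each summand as \(R=t\gamma+x\) with \(x\perp h\). The numbers \(t\) are positive and add up to \(1\), and
\begin{equation}\label{eq:pair}
2t\langle\gamma,R\rangle=t^2\langle\gamma,\gamma\rangle+\langle R,R\rangle+|x|^2 .
\end{equation}
There are three kinds of summands.
\begin{itemize}
\item If \(R\) is old, then \(\langle\gamma,R\rangle\ge\lambda(R)(b-C_0|v|)\ge b/(2d)\).
\item If \(\pr R\notin\RR\delta\), then \(|x|\) is at least a fixed multiple of \(\mu\). By \eqref{eq:pair}, \(\langle\gamma,R\rangle\) is at least a fixed multiple of \(\mu^2\).
\item If \(\pr R=j\delta\) with \(j\ne0\), then \(\lambda(R)^2\ge|\delta|^2-C_0\), so \(t\ge1/(3c_1)\). There are at most \(3c_1\) such summands. By \eqref{eq:pair} each satisfies \(\langle\gamma,R\rangle\ge-CQ\).
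\end{itemize}
The numbers \(\langle\gamma,R\rangle\) add up to \(\langle\gamma,\gamma\rangle=O(\mu^{1/2})\). So only the third kind occurs, and \(|\langle\gamma,R\rangle|\le CQ\). Then \eqref{eq:pair} gives \(|x|^2\le CQ\).

Projecting \(x\), we get \(|j/c_1-t|\le|x|/|c_1\delta|\), which tends to zero. Hence \(1\le j\le c_1\), and \(y=x-(j/c_1-t)\gamma\) satisfies the stated bounds.
\end{proof}

\subsection{Specializations with a transcendental class}

\begin{proposition}\label{prop:ordinary}
Assume that \(X_s\) has a transcendental class for all \(s\in\mathcal P\). Then \(X\), and every fibre that specializes to it, has rulings whose divisors are proportional to \(h\) and have arbitrarily large degree.
\end{proposition}

\begin{proof}
Let \(A\) be as in Proposition \ref{prop:positive}. Let \(N_1\) be given by Lemma \ref{lem:mirror} for the bound \(Ad\).

\emph{Step 1: a class of small square.} Let \(\delta\in L_s\) have length \(\mu\). Choose \(w_0\in N(X_s)\cap h^\perp\) with \(\pr w_0=d\delta\) and with bounded old part. Since \(\rho(X)\ge2\), we can fix a nonzero \(u\in\NS(X)\cap h^\perp\). Let \(k\) be the least positive multiple of \(dN_1\) with \(q(kh+w_0)>0\). This square is \(O(\mu)\). Let \(i\ge0\) be the largest integer for which
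\[
\beta=kh+w_0+iu
\]
has positive square. Then \(i=O(\mu^{1/2})\), and by maximality \(q(\beta)=O(\mu^{1/2})\).

The class \(\beta\) is a primitive class multiplied by a divisor of \(d\). By Lemma \ref{lem:liftL} and Proposition \ref{prop:positive}, some \(\gamma=(c_1/d)\beta\) with \(1\le c_1\le Ad\) is divisorial on \(X_s\). We may assume that the integer \(c_1\) does not depend on \(s\). As \(\lambda(\gamma)\in\ZZ\), we also have \(\bar\gamma\in N(X_s)\).

\emph{Step 2: its summands.} Apply Lemma \ref{lem:split} to \(\gamma\) and to \(\bar\gamma\). For a summand \(R\) of \(\gamma\) we obtain
\[
b\,\lambda(y)=\langle\gamma,y\rangle-\langle v,y\rangle=O(\mu^{3/4}),
\]
and likewise for \(\bar\gamma\). Since \(\lambda(y)\) has bounded denominator, it is zero. Hence every summand satisfies
\begin{equation}\label{eq:summand}
\pr R=\pm j\delta,\qquad\lambda(R)=jk/d\in N_1\ZZ,\qquad1\le j\le Ad .
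\end{equation}
In particular \(\bar R\) is again admissible. So mirroring exchanges the admissible decompositions of \(\gamma\) with those of \(\bar\gamma\).

\emph{Step 3: two mirror rulings.} Consider the rulings on \(X_s\) whose class occurs in an admissible decomposition of \(\gamma\) or of \(\bar\gamma\). Such rulings exist by Lemmas \ref{lem:transc} and \ref{lem:adm}. Choose one, \(V_+\), whose class \(R\) has minimal \(\lambda(R)\). By Lemma \ref{lem:liftC} it comes from a ruling on a lift \(X'\), so \(R\) is stably divisorial. By \eqref{eq:summand} and Lemma \ref{lem:mirror}, so is \(\bar R\).

Thus \(\bar R\) is a sum of classes of rulings on \(X'\). The limit of each of these decomposes, by Lemma \ref{lem:transc}(3), into classes of rulings on \(X_s\). Since \(\lambda(\bar R)=\lambda(R)\), minimality forces a single summand at both stages. So there is a ruling \(V_-\) of class \(\bar R\) that comes from the same lift \(X'\).

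We have \(R+\bar R\in\QQ h\) and \(q(R,\bar R)>0\). Lemma \ref{lem:junction} and Proposition \ref{prop:glue} now apply. The class of \(D_+\) is new, so its degree tends to infinity by Lemma \ref{lem:old}.
\end{proof}

\subsection{Supersingular specializations}
If \(\rho(X_s)=b_2\), then \(X_s\) may be uniruled, and Lemma \ref{lem:junction} is not available. We replace it by a local computation.

\begin{lemma}\label{lem:tacnode}
Let \(Y\) be a smooth variety over an algebraically closed field \(\Bbbk\) of characteristic \(p\). Let \(C_\pm\) be smooth rational curves through a point \(o\). In the formal completion of \(Y\) along \(C_\pm\), let \(\widehat D_\pm\) be a smooth hypersurface that contains \(C_\pm\) with trivial normal bundle, and assume \(\widehat D_\pm\cdot C_\pm=-2\). Suppose that local equations \(y_\pm\) of \(\widehat D_\pm\) at \(o\) satisfy
\[
y_-=uy_++u'x^r,
\]
where \(u'\) is a unit and \(x\) restricts to a uniformizer on \(C_+\). Assume one of the following:
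\begin{itemize}
\item \(r=1\) and \(u=0\);
\item \(2\le r<p/2\), \(u\) is a unit, and \(x\) restricts to a uniformizer on \(C_-\).
\end{itemize}
Then the stable map obtained by joining \(C_+\) and \(C_-\) at \(o\) is not a limit of maps \(\PP^1\to Y\).
\end{lemma}

\begin{proof}
Let \(f\) be a smoothing over \(\Bbbk[[t]]\). After a base change, its domain is \(\{z_+z_-=t^{2a}\}\subset\PP^1\times\PP^1\), where \(z_\pm\) is a coordinate on \(C_\pm\) vanishing at the node. Substitute \(z_\pm=t^a\zeta^{\pm1}\). This embeds the completed local ring of the node in \(\Bbbk[\zeta,\zeta^{-1}][[t]]\). The \emph{leading form} of a nonzero element is its lowest coefficient in \(t\). Leading forms are multiplicative, and units have constant leading form.

The conormal bundle of \(C_+\) is an extension of a trivial bundle by \(\cO(2)\). So every section of \(\cO(-\widehat D_+)|_{C_+}=\cO(2)\) extends to the formal neighbourhood of \(C_+\). Choose one with two distinct zeros away from \(o\), and use its extension as \(y_+\).

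The projection to the \(z_-\)-line contracts \(C_+\). By the theorem on formal functions, \(f^*y_+\in \Bbbk[[t,z_-]]\). The two zeros give two sections of the domain along which \(f^*y_+\) vanishes, and on both \(z_-\) is divisible by \(t^{2a}\). By Weierstrass division, \(f^*y_+\) is zero or has leading form in \(\zeta^{-2}\Bbbk[\zeta^{-1}]\). In the same way, we can arrange that \(f^*y_-\) is zero or has leading form in \(\zeta^2\Bbbk[\zeta]\).

Let \(\xi\) be the leading form of \(f^*x\), and write \(\xi^r=\sum P_i\zeta^i\). The relation between \(y_+\) and \(y_-\) shows that \(P_0=P_1=0\). So \(\xi\) is not constant. Hence \(\xi=c_0+c_+\zeta+c_-\zeta^{-1}\) with \(c_+\ne0\). For \(r=1\) this is already a contradiction.

For \(r\ge2\) we also have \(c_-\ne0\). The identity \(\xi\,(\xi^r)'=r\xi'\xi^r\) gives
\[
c_-(r+i+1)P_{i+1}=-c_0\,iP_i+c_+(r-i+1)P_{i-1}.
\]
As \(2r<p\), it follows that \(P_2=\dots=P_r=0\). But \(P_r=c_+^r\ne0\).
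\end{proof}

\begin{proposition}\label{prop:super}
Assume that \(X\) is of one of the types of Example \ref{ex:OG}, that \(\rho(X)\ge3\), and that \(\rho(X_s)=b_2\) for all \(s\in\mathcal P\). Then the conclusion of Proposition \ref{prop:ordinary} holds.
\end{proposition}

\begin{proof}
Here \(s\) has characteristic \(p\to\infty\). For every prime \(\ell\ne p\) we have \(N(X_s)\otimes\ZZ_\ell=\Lambda^\vee\otimes\ZZ_\ell\).

\emph{Step 1: the size of \(L_s\).} For large \(p\), the crystalline cohomology of \(X_s\) is torsion free, its Hodge--de Rham spectral sequence degenerates, and \(q\) is perfect on \(H^2_{\rm cris}\). So \(H^2_{\rm cris}\) is a supersingular \(\Kt\) crystal with Tate module \(\NS(X_s)\otimes\ZZ_p\). The discriminant group of this module is killed by \(p\) \cite[\S\S1 and 3]{Ogus}.

Let \(L\) be the orthogonal complement of \(\NS(X)\) in \(\NS(X_s)\). Its discriminant group is then killed by a bounded multiple of \(p\). So nonzero vectors of \(L^\vee\) have length at least a constant times \(p^{-1/2}\). By the transference inequality, the successive minima of \(L\) are \(O(p^{1/2})\). The same holds for \(L_s\supset L\).

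\emph{Step 2: two unsplit exceptional classes.} Take \(\omega\in\Lambda^\vee\) as in Lemma \ref{lem:omega}. The stabilizer of \(h\) in \(SO(\Lambda)\) is Zariski dense in \(SO(h^\perp)\). So we may assume that both the old part of \(\omega\) and \(\pr\omega\) are nonzero. Write \(\pr\omega\) as \(c_1\) times a primitive vector of \(\pr\Lambda^\vee\).

For this \(c_1\) and for \(Q=1+\varepsilon\), the vectors \(y\) allowed by Lemma \ref{lem:split} lie in a finite set \(\mathcal Y\subset\NS(X)_\QQ\) that does not depend on \(s\). We take \(\mathcal Y\) stable under mirroring. Choose an old class \(x_*\) such that \(|x_*^\perp|<\lambda(x_*)/(2C_0)\), and such that \(x_*\) is orthogonal neither to \(\omega\) nor to any nonzero \(y\in\mathcal Y\). As \(\rho(X)\ge3\), there is a lattice \(M\subset d\NS(X)\) of signature \((1,2)\) containing a multiple of \(x_*\). Let \(\Omega\subset M_\RR\) be a small open cone around \(x_*\).

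Fix a large prime \(\ell_0\), at which \(M\), \(\NS(X)\) and \(\Lambda\) are unimodular. Choose \(\omega_0\in\Lambda\otimes\ZZ_{\ell_0}\) orthogonal to the old classes, with square \(-\varepsilon-\ell_0\). For each \(s\), choose \(\beta_0\in N(X_s)\) such that:
\begin{itemize}
\item \(\beta_0\equiv\omega\) modulo a fixed high power of \(2\det M\), and \(\beta_0\equiv\omega_0\) modulo \(\ell_0^2\);
\item \(\pr\beta_0=c_1\delta\), with \(\delta\) primitive and of bounded coordinates;
\item the old part of \(\beta_0\) is bounded.
\end{itemize}
This is possible because \(L_s\) has rank at least two, so that primitive residue classes contain primitive vectors of bounded coordinates.

Write \(\beta_0=x_0+y_0\) with \(x_0\in M^\vee\) and \(y_0\perp M\). We may assume that \(x_0\) does not depend on \(s\). The number \(m=-\varepsilon-q(y_0)\) tends to infinity and has \(\ell_0\)-adic valuation \(1\). The \(M\)-component of \(\omega\) is nonzero, so Hensel's lemma provides the local solutions required in Proposition \ref{prop:duke}. We obtain \(x\in(x_0+M)\cap\Omega\) with \(q(x)=m\). Put
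\[
\beta_+=x+y_0,\qquad\beta_-=\bar\beta_+,\qquad k=\lambda(\beta_\pm)=O(p^{1/2}).
\]
Since \(\beta_+\equiv\omega\) modulo \(d\), both classes lie in \(N(X_s)\). They have square \(-\varepsilon\), so they are primitive.

Apply Lemma \ref{lem:split} to \(\beta_\pm\). For \(0\ne y\in\mathcal Y\) we have \(|\langle\beta_\pm,y\rangle|\to\infty\), by the choice of \(\Omega\). So all summands are proportional to \(\beta_\pm\), and by primitivity there is only one. By Lemma \ref{lem:adm}, \(\beta_\pm\) is unsplit.

We can also arrange that \(q(\beta_+,\beta_-)=2dk^2+\varepsilon\) is prime to \(p\). Indeed \(dk\) is an integer between \(0\) and \(p\), so at most two values of \(k\) are excluded. We obtain three different values by using three subcones of \(\Omega\) on which \(\lambda/\sqrt q\) has separated ranges.

\emph{Step 3: the rulings.} Take a lift \(X'\) with \(\beta_+\in N(X')\). Then \(\beta_\pm\) are exceptional vectors of positive degree on \(X'\), so they are divisorial. Being unsplit, they are classes of rulings. The divisors of these rulings are at most \(2/\varepsilon\le4\) times \(\beta_\pm\). Their limits contain rulings \(V_\pm\) on \(X_s\).

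By Lemma \ref{lem:unsplit}, \(D_\pm\) is an integral multiple of \(\beta_\pm\), and \(\ev\colon U_\pm\to D_\pm\) is generically bijective. Comparing with the limit divisor, the multiple and the degree of \(\ev\) are both at most \(4\). As \(p\) is large, \(\ev\) is birational. By Lemma \ref{lem:unsplit}(3), it contracts no divisor that dominates \(V_\pm\). So along a general curve \(C_\pm\) it is the normalization of \(D_\pm\).

By adjunction, the conductor has degree \(2+D_\pm\cdot\beta_\pm\le1\) on \(C_\pm\). If it is nonempty along \(C_\pm\), it is reduced there, and it has degree at most two over its image because \(D_\pm\) is Gorenstein. In either case \(\ev\) is unramified and injective along \(C_\pm\). Thus \(C_\pm\) is smooth, and \(U_\pm\) defines a smooth formal branch \(\widehat D_\pm\) as in Lemma \ref{lem:tacnode}. The tangent line of \(C_\pm\) is the symplectic orthogonal of the tangent hyperplane of this branch, because \(\PP^1\) has no regular \(1\)-forms.

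\emph{Step 4: a rigid junction.} The number \(D_-\cdot\beta_+\) is prime to \(p\). So the pullback of \(D_-\) to \(U_+\) has a component \(Z_+\) that is dominant and separable over \(V_+\). Let \(r_0\) be its multiplicity and \(Z\) its image. By Lemma \ref{lem:unsplit}(3), there is \(a\ne0\) with \(F_Z=aq^{n-1}\) on \(\beta_+^\perp\). Take a non-isotropic class orthogonal to both \(\beta_+\) and \(\beta_-\). Using it as in Lemma \ref{lem:junction}, we get a junction \(B\) lying over \(Z_+\).

We claim that \(\deg Z\to\infty\). Otherwise, by Lemma \ref{lem:old}, \(Z\) comes from \(X\) for some \(s\). Then \(F_Z-aq^{n-1}\) is invariant under the Hodge group of \(X\), and it is nonzero by Proposition \ref{prop:nosub}. The Hodge group is connected, so it preserves the line spanned by the linear factor \(\beta_+\). It fixes the nonzero old part of \(\beta_+\), hence it also fixes \(\pr\beta_+\). But it has no nonzero invariant orthogonal to \(\NS(X)\). This proves the claim.

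Since \(r_0\deg Z\le\deg(D_+\cdot D_-)=O(k^2)=O(p)\), we conclude that \(r_0=o(p)\).

At a general point of \(B\), an equation \(y_-\) of \(\widehat D_-\) vanishes on \(\widehat D_+\) exactly along \(Z_+\), to some order \(r\le r_0<p/2\). By separability, \(C_+\) is transverse to \(Z_+\). If \(r=1\), take \(x=y_-\). If \(r\ge2\), let \(x\) extend an equation of \(Z_+\) in \(\widehat D_+\). In that case the two branches have the same tangent hyperplane, so \(C_+\) and \(C_-\) have the same tangent line. In both cases Lemma \ref{lem:tacnode} shows that \(B\) is rigid. Proposition \ref{prop:glue} applies, and \(\deg D_+\to\infty\).
\end{proof}

\section{Main results}\label{sec:main}

\subsection{Proofs}
It remains to supply the specializations.

\begin{lemma}\label{lem:jump}
Let \(X\) be a projective ihs manifold over a number field, with \(b_2\ge7\). Then \(\rho(X_s)>\rho(X)\) for infinitely many primes \(s\). For almost all primes, either \(X_s\) has a transcendental class or \(\rho(X_s)=b_2\). If \(b_2-\rho(X)\) is odd, then for infinitely many primes the Picard number jumps and \(X_s\) has a transcendental class.
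\end{lemma}

\begin{proof}
For almost all \(s\), the Tate conjecture for divisors holds on \(X_s\) \cite[Theorem 4]{Cha}. Curve classes are Tate classes, so this gives the second statement.

Let \(T\) be the transcendental lattice of \(X\). For the first statement, we need infinitely many primes at which a power of Frobenius fixes a nonzero vector of \(T\otimes\QQ_\ell(1)\). After a finite extension, this Galois representation is the one attached to the point defined by \(X\) in the GSpin Shimura variety of \(T\) \cite{And}. That point lies on no special divisor.

If \(T\) has rank at least \(5\), infinitely many reductions of the point lie on special divisors. This is the theorem of Shankar--Shankar--Tang--Tayou \cite{SSTT}, in the unconditional form proved in \cite{Tay}. If the rank is at most \(4\), the Hodge structure \(T\) also belongs to a \(\Kt\) surface, defined over a number field. The Picard number of that surface jumps at infinitely many primes \cite[Theorem 1.1]{Tay}.

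If \(T\) has odd rank, Frobenius is an orthogonal transformation with an eigenvalue \(\pm1\). So the Picard number jumps at almost all primes. Suppose that \(\rho(X_s)=b_2\) for almost all \(s\). By Chebotarev's theorem, the semisimplification of the representation would have finite image. This contradicts its Hodge--Tate weights.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:smooth}]
Suppose that \(X\) is not defined over \(\overline\QQ\). Then the period map is nonconstant on the closure of the corresponding point of \(S_{\overline\QQ}\). Choose a smooth curve \(\Theta\) mapping to this closure with nonconstant period. Its geometric generic fibre is a specialization of \(X\), so it has Picard number at least two. The Picard number jumps at infinitely many closed points of \(\Theta\) \cite{Ogu}. After a finite cover of \(\Theta\), Proposition \ref{prop:ordinary} gives the result.

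Now let \(X\) be defined over a number field. In case (2), apply Lemma \ref{lem:jump} and Proposition \ref{prop:ordinary}. In case (3), Lemma \ref{lem:jump} gives an infinite set of primes to which either Proposition \ref{prop:ordinary} or Proposition \ref{prop:super} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sing}]
As in \cite{BG}, we use the double cover of Mongardi--Rapagnetta--Sacc\`a \cite{MRS}. It exists for every projective \(X\) of \(\OG_6^s\)-type: there is a generically two-to-one morphism \(\Phi\colon Y\to X\) from a projective manifold of \(\Kt^{[3]}\)-type \cite[Theorem 4.1 and Corollary 4.3]{FF}. The transcendental lattices of \(X\) and \(Y\) have the same rank, which is at most \(6\). So \(\rho(Y)\ge17\).

The variety \(X\) is \(\QQ\)-factorial \cite{LMP,BL}. Let \(H_0\) be ample on \(Y\). For large \(c\), the rational class
\[
H=H_0+\Phi^*\bigl(ch-\tfrac12\Phi_*H_0\bigr)
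\]
is ample, and \(\Phi_*H=2ch\). By Theorem \ref{thm:smooth}(3), \(Y\) contains infinitely many prime uniruled divisors proportional to \(H\). They are ample, so \(\Phi\) does not contract them. Their images are prime uniruled divisors proportional to \(h\), and each image arises at most twice.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:finite}]
Consider the points that carry a ruling of class proportional to \(h\). Rulings deform, so these points form a Zariski open subset defined over \(\overline\QQ\). It contains the points of Picard number one, by Proposition \ref{prop:positive} and Lemma \ref{lem:transc}. By Theorem \ref{thm:smooth}(1), its complement has only \(\overline\QQ\)-points, and so it is finite. The last statement follows from Theorem \ref{thm:smooth}(3).
\end{proof}

In particular, the statement of \cite[Theorem 1.1]{BG} holds for smooth manifolds of \(\OG_6\)-type: at the finitely many exceptional points, specialization gives a divisor with uniruled components.

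\subsection{The remaining cases}
We have not proved the whole conjecture of \cite{BMP}. For \(b_2\ge7\), two cases are left.

The first is Picard number one. There we obtain one prime uniruled divisor, but not infinitely many. The vector \(u\) used in Proposition \ref{prop:ordinary} to make the square small does not exist.

The second consists of the manifolds over number fields with even transcendental rank that are not covered by Theorem \ref{thm:smooth}(3). For O'Grady's types this means Picard number two. By Proposition \ref{prop:ordinary}, a counterexample would have supersingular reduction at almost every prime where its Picard number jumps. Our argument at such primes needs three old classes for Duke's theorem, a prime exceptional divisor in the deformation type, and Proposition \ref{prop:nosub}.

\end{document}
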